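\documentclass{llncs}
\usepackage{amsmath,amssymb}

\title{A Short Proof that Point Sets Have Small Planar Increasing-Chord Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
Dehkordi, Frati, and Gudmundsson proved that any $n$ points in the plane are among the vertices of a planar increasing-chord graph of size $O(n)$, computable in $O(n\log n)$ time. We give a short proof, which compares two arbitrary greedily built curves while the drawing rotates. We also shorten their proof that $O(n\log n)$ edges, and no Steiner points, suffice for a convex point set.
\end{abstract}

\section{Introduction}

A route in a geometric network is easy to follow if it never moves away from a place that it has yet to visit. Formally, a path is \emph{self-approaching} if $|bc|<|ac|$ whenever $a,b,c$ are distinct points, not necessarily vertices, met in this order along it. It is \emph{increasing-chord} if it is self-approaching in both directions, and it is then at most $2\pi/3$ times as long as the distance between its ends~\cite{rote}. A geometric graph is \emph{increasing-chord} if such a path joins any two of its vertices.

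Alamdari \emph{et al.}~\cite{acglp} introduced these graphs. They connected any $n$ points by increasing-chord paths in a network with crossings and with $O(n)$ additional vertices, called \emph{Steiner points}. Dehkordi, Frati, and Gudmundsson~\cite{dfg} obtained a planar network that also serves its Steiner points. They took the graph from Bern, Eppstein, and Gilbert~\cite{beg}, and their work lies in finding the paths. Namely, they proved that any two vertices of an acute triangulation are joined by a path that is $x$- and $y$-monotone after a rotation. Such paths are now called \emph{angle-monotone}~\cite{bbcklv}.

We know of two proofs of this fact. (i) The original one~\cite{dfg} classifies maximal paths from the two vertices as high or low. It shows that two paths of the same class meet, by distinguishing five positions of their end-points, the last with three subcases. It then finds two such paths at an extremal angle. (ii) The simpler proof by Lubiw and O'Rourke~\cite{lo} builds, for each direction, the upper and lower envelopes of all paths from the source. It shows that every vertex between the envelopes is reachable, and follows the envelopes through a sequence of critical angles to show that no vertex is skipped.

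This paper contains the following.
\begin{itemize}
\item Section~\ref{se:planar} proves the main theorem of~\cite{dfg}. We keep from~\cite{dfg} the idea of growing paths from both vertices while varying the direction, and from~\cite{lo} that of ending paths with rays. The new step is to observe that, if the two vertices are not suitably joined, then \emph{all} paths from the first pass on the same side of the second. This replaces the case analysis, the envelopes, the reachable regions, and the critical angles.
\item Like both earlier proofs, Section~\ref{se:planar} quotes the mesh of~\cite{beg}. For completeness, Section~\ref{se:mesh} builds a suitable mesh directly. That section can be skipped.
\item Section~\ref{se:convex} proves the second theorem of~\cite{dfg}, on convex point sets. The recursion is theirs, but a median replaces their lemma on balanced partitions.
\end{itemize}

\section{Definitions and Preliminaries}

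The vertices of a \emph{geometric graph} are points in the plane and its edges are segments. It is \emph{planar} if edges meet only at common end-points and pass through no other vertex. A \emph{mesh} is a planar geometric graph that subdivides a closed convex polygon $H$ into convex faces. Its \emph{angles} are those between consecutive edges of a bounded face. It is \emph{non-obtuse} if none of them exceeds $90^\circ$.

The \emph{width} of a path $(v_1,\dots,v_k)$ is the smallest angle of a closed wedge, with apex at the origin, that contains all the vectors $v_{i+1}-v_i$. The following is well known~\cite{acglp,dfg}.

\begin{lemma}\label{le:chord}
A path of width at most $90^\circ$ is increasing-chord.
\end{lemma}

\begin{proof}
Any two of its edge vectors have a non-negative inner product. For distinct points $a,b,c$ in this order on the path, $b-a$ and $c-b$ are non-negative combinations of edge vectors, so $(b-a)\cdot(c-b)\ge0$. Hence $|ac|^2\ge|ab|^2+|bc|^2$, and $|ac|$ exceeds both $|ab|$ and $|bc|$. \qed
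\end{proof}

\section{Planar Increasing-Chord Graphs of Linear Size}\label{se:planar}

We first find paths of small width in meshes with small angles, and then derive the theorem. Only $\gamma=90^\circ$ is needed in the next lemma. The general statement, which appears in~\cite{lo} and is credited there to Mondal, takes no extra work.

\begin{lemma}\label{le:main}
Let $G$ be a mesh whose angles are at most $\gamma<180^\circ$. Any two vertices $s,t$ of $G$ are joined by a path of width at most $\gamma$.
\end{lemma}

\begin{proof}
Suppose not. As there are finitely many paths, we can fix $\alpha$ with $\gamma<2\alpha<180^\circ$ so that every path from $s$ to $t$ has width greater than $2\alpha$.

For $\phi\in[-\alpha,\alpha]$, rotate $G$ about $s$ so that $t-s$ makes the signed angle $\phi$ with the positive $x$-axis. Then $x(s)<x(t)$. Call an edge \emph{flat} if its angle with the horizontal is less than $\alpha$. A \emph{track from $s$} is a path that goes rightwards from $s$ along zero or more flat edges, followed by a rightward horizontal ray that meets $H$ only at its origin. A \emph{track from $t$} is defined in the same way, going leftwards.

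\smallskip
\textbf{Claim 1.} There are tracks from $s$ and from $t$.

Walk rightwards from $s$ along any flat edges until this is no longer possible, say at $v$. Suppose that the rightward horizontal ray from $v$ contains another point of $H$. By convexity it starts inside a bounded face at $v$. No edge leaves $v$ at an angle less than $\alpha$ from the ray, so this face has an angle of at least $2\alpha>\gamma$, which is impossible. The argument for $t$ is symmetric.

\smallskip
\textbf{Claim 2.} Either all tracks from $s$ pass strictly above $t$, or all pass strictly below $t$.

Any track $A$ from $s$ is disjoint from any track $B$ from $t$. Indeed, a point on both rays lies between their origins, and hence in $H$. So any common point of $A$ and $B$ is in $H$, and thus on both paths. By planarity the paths would then share a vertex, giving a rightward path of flat edges from $s$ to $t$. This contradicts the choice of $\alpha$.

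Over the interval $[x(s),x(t)]$ both tracks are graphs of continuous functions, so one of them stays strictly above the other. Comparing them at the two ends of the interval gives
\[
A\text{ passes above }t\quad\Longleftrightarrow\quad B\text{ passes below }s.
\]
The right-hand side does not depend on $A$, which proves the claim.

\smallskip
Thus each $\phi$ determines a side, above or below. Take a track from $s$ and change $\phi$ slightly, rotating its path with $G$ and keeping its ray horizontal. Its edges stay flat. Its ray still meets $H$ only at its origin, since the directions from that point into $H$ form a closed set. So it remains a track and, by continuity, passes on the same side of $t$. The side is therefore locally constant, and hence constant on $[-\alpha,\alpha]$.

However, every piece of a track makes an angle less than $\alpha$ with the horizontal. So tracks from $s$ pass below $t$ when $\phi=\alpha$ and above $t$ when $\phi=-\alpha$, a contradiction. \qed
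\end{proof}

Together with Lemma~\ref{le:chord}, this gives the following.

\begin{corollary}\label{co:mesh}
Every non-obtuse mesh is increasing-chord.
\end{corollary}

The corollary covers the Gabriel triangulations of~\cite{dfg}, whose angles are all acute. The main theorem follows.

\begin{theorem}[\cite{dfg}]\label{th:main}
Given a set $P$ of $n$ points in the plane, a planar increasing-chord graph with $O(n)$ vertices, including the points of $P$, can be computed in $O(n\log n)$ time.
\end{theorem}

\begin{proof}
The meshing theorem of~\cite{beg} states that, for any $n$ points in the plane, one can compute in $O(n\log n)$ time a triangulation of a convex region that has $O(n)$ vertices, has the given points among them, and has no obtuse angle. Apply Corollary~\ref{co:mesh} to this triangulation. \qed
\end{proof}

\section{Non-Obtuse Meshes of Linear Size}\label{se:mesh}

The proof of Theorem~\ref{th:main} is complete. Here we show how to build the mesh without quoting~\cite{beg}. We follow the plan of that paper, which is to take a balanced quadtree and skip the scales at which a cluster of points looks like a single point. Obtaining the clusters from a proximity graph is also a known idea; see~\cite{lm12} and the work of Krznaric and Levcopoulos discussed there. The running time in this section, and only here, counts floors and binary logarithms as unit-cost operations.

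\begin{lemma}\label{le:mesh}
Every set $P$ of $n$ points is contained in the vertex set of a non-obtuse mesh of size $O(n)$, computable in $O(n\log n)$ time.
\end{lemma}

\begin{proof}
It suffices to subdivide a square into $O(n)$ rectangles, with the points of $P$ as vertices, so that each rectangle with vertices other than its corners is of one of two standard types.
\begin{itemize}
\item[(a)] A square whose extra vertices are midpoints of sides. Joining its center to all its vertices splits it into right triangles.
\item[(b)] A rectangle with one extra vertex, on a shortest side. Join this vertex to the two far corners. We get two right triangles, and a triangle whose base is its shortest side and whose base angles are acute.
\end{itemize}

\textbf{Clusters.} Scale and translate so that $P\subset[0,1)^2$. For $i\ge0$, an \emph{$i$-cell} is a square of the grid with spacing $h_i=2^{-i}$. Points are assigned to cells by rounding down. Let $U_i(p)$ be the closed $9\times9$ block of $i$-cells centered at the cell of $p$, and let $U_i(C)=\bigcup_{p\in C}U_i(p)$. Then $U_0(P)$ is a square. Writing $B(p,r)$ for the closed $L_\infty$-ball, we have
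\begin{equation}\label{eq:block}
B(p,4h_i)\subseteq U_i(p)\subseteq B(p,5h_i).
\end{equation}
In particular, $U_{i+1}(C)$ lies in the interior of $U_i(C)$.

Let $T$ be a Euclidean minimum spanning tree of $P$. Deleting its edges longer than $15h_i$ splits $P$ into \emph{$i$-clusters}. Points of different $i$-clusters are more than $15h_i>10\sqrt2\,h_i$ apart, so these clusters have disjoint regions $U_i(C)$. Over all levels $i$, any two clusters are nested or disjoint, so there are fewer than $2n$ distinct clusters. Each cluster $C$ occurs on an interval of levels. Let $\ell(C)$ be the length of its subtree of $T$.

For an $i$-cluster $C$, the \emph{ring} $(C,i)$ consists of the $(i+1)$-cells contained in $U_i(C)$ but not in $U_{i+1}(C)$. The rings tile $U_0(P)\setminus P$. Two rings touch only if their levels are consecutive, so every tile with extra vertices is of type~(a).

\smallskip
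\textbf{Skipping levels.} For each cluster $C$, let $a$ be its first level, and let $b$ be the last of its levels with $\ell(C)\le h_b$, if there is one. Put $D=U_b(C)$. For a single point, put $b=\infty$ and $D=C$. If $b\ge a+4$, discard the rings $(C,i)$ with $a\le i<b$, and refill $U_a(C)\setminus D$ as follows.

Cut this region along the grid with spacing $h=h_{a+1}$. This leaves the vertices on the boundary of $U_a(C)$ unchanged. Take $p\in C$ and let $Z$ be the $3\times3$ block of $(a+1)$-cells centered at the cell of $p$. By~\eqref{eq:block}, $D\subseteq B(p,6h_b)$ is interior to $Z$, and $U_a(C)$ extends at least six cells beyond each side of $Z$.

In $Z\setminus D$, draw the lines of the grid with spacing $h_{b+1}$ that meet $D$. There are at most $25$ in each direction. For a single point, draw the horizontal and the vertical line through it instead. This cuts $Z\setminus D$ into rectangles without extra vertices. If $b$ is finite, they match the tiles of the ring $(C,b)$ along the boundary of $D$.

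Now end the new lines like the marks on a ruler. On each side of $Z$, number the lines that do not run along cell sides as $1,2,\dots$ in order. Prolong line $j$ outwards by $m$ cells, where $2^m$ is the largest power of two dividing $j$; thus $m\le4$. The lines that reach a row of cells beyond this side alternately stop at the row and cross it. So each rectangle of the row has depth $h$, width at most $h$, and at most one extra vertex, on the side facing $Z$. If it has one, it is of type~(b).

\smallskip
\textbf{Size.} Each refilled region has $O(1)$ faces. A tree of length $\ell$ meets $O(1+\ell/h_i)$ $i$-cells, so the ring $(C,i)$ has $O(1+\ell(C)/h_i)$ tiles. Each cluster keeps at most four rings with $\ell(C)\le h_i$. All other rings have $O(n)$ tiles in total, because
\[
\sum_{(C,i)}\frac{\ell(C)}{h_i}=\sum_{e\in T}\ \sum_{i:\,|e|\le15h_i}\frac{|e|}{h_i}\le30(n-1).
\]

\textbf{Time.} The tree $T$ can be computed in $O(n\log n)$ time~\cite{sh}. Merging along its edges by increasing length gives the clusters, their levels, and their lengths. Process the remaining rings and the refilled regions from the inside out. Each is determined by lists of cells occupied by its cluster, and these come from the lists immediately inside it by rounding and removing duplicates. The lists have total size $O(n)$ by the same count. Hence sorting produces them, and assembles the faces, in $O(n\log n)$ time. \qed
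\end{proof}

\section{Sparse Increasing-Chord Graphs on Convex Point Sets}\label{se:convex}

A point set is \emph{convex} if each of its points is a corner of its convex hull. Edges may cross in this section.

\begin{theorem}[\cite{dfg}]\label{th:convex}
Every convex set $P$ of $n$ points is the vertex set of an increasing-chord graph with $O(n\log n)$ edges.
\end{theorem}

As in~\cite{dfg}, we cover all pairs of points by subsets that lie on one side of the hull. Each $p\in P$ is the unique extreme point of $P$ for an open interval of directions. Choose such a direction $\nu(p)\in(0^\circ,360^\circ)$ so that the residues $\rho(p)=\nu(p)\bmod180^\circ$ are distinct and non-zero.

\begin{lemma}\label{le:side}
Let the directions $\nu(p)$ of the points of $Q\subseteq P$ lie in an open half-circle. Then some increasing-chord graph on $Q$ has at most $2|Q|$ edges.
\end{lemma}

\begin{proof}
Rotate so that all these directions point into the upper half-plane. Then the points of $Q$ have distinct $x$-coordinates, and $x(p)<x(r)<x(q)$ implies that $r$ is above the segment $pq$. Join each point to the first point on its left, and the first on its right, that is no higher than itself, if these exist.

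Let $p,q\in Q$ with $y(p)\ge y(q)$ and, say, $x(p)<x(q)$. The point $r$ chosen on the right of $p$ satisfies $x(r)\le x(q)$, and therefore $y(p)\ge y(r)\ge y(q)$. Continuing from $r$, we reach $q$ along an $x$- and $y$-monotone path, to which Lemma~\ref{le:chord} applies. \qed
\end{proof}

We now prove Theorem~\ref{th:convex}. Color $p$ red if $\nu(p)<180^\circ$, and blue otherwise. Apply Lemma~\ref{le:side} to each color class. This leaves the red--blue pairs, which we handle recursively, starting with $Q=P$ and stopping at single points.

Choose $\mu\in(0^\circ,180^\circ)$, not a residue, so that $\lfloor|Q|/2\rfloor$ points of $Q$ have $\rho<\mu$. Apply Lemma~\ref{le:side} to $Q'=\{p\in Q:\mu<\nu(p)<\mu+180^\circ\}$ and to $Q\setminus Q'$. A red point of $Q$ is in $Q'$ exactly when $\rho>\mu$, and a blue one exactly when $\rho<\mu$. So every red--blue pair whose residues are separated by $\mu$ is now joined by an increasing-chord path. Recurse on the points of $Q$ with $\rho<\mu$ and on those with $\rho>\mu$.

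The two color classes need at most $2n$ edges in total, and so does each of the $\lceil\log_2n\rceil$ levels of the recursion. This proves Theorem~\ref{th:convex}.

\section{Conclusions}

Two uses of the intermediate value theorem, one between $s$ and $t$ and one along the rotation, show that non-obtuse meshes are increasing-chord. Of the three questions in~\cite{dfg}, the one on graphs with a subquadratic number of edges was answered by Lubiw and Mondal~\cite{lm18}. Our argument does not settle the other two. It needs Steiner points to make the angles small, which leaves the first.

\begin{problem}[\cite{dfg}]
Can the Steiner points in Theorem~\ref{th:main} be avoided, at least for convex point sets?
\end{problem}

It also needs one of two disjoint tracks to lie above the other, which is special to the plane.

\begin{problem}[\cite{dfg}]
Are Gabriel triangulations increasing-chord in three or more dimensions?
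\end{problem}

\end{document}
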